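\documentclass[12pt]{amsart}
\usepackage[margin=.85in]{geometry}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[lem]{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{nota}{Notation}
\numberwithin{equation}{section}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}

\title{Brill--Noether existence for real divisors on finite graphs.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baker conjectured that the Brill--Noether existence theorem holds on every finite graph. Manjunath formulated the version of this problem for divisors with real coefficients as a lower bound on a covering radius. We prove his conjecture, in all ranks and with the conjectured constant, for all but finitely many graphs, and we prove it up to a factor $4$ for every graph. For integral rank and degree the denominators can be bounded: \emph{with at most finitely many exceptions, a graph of genus $g$ carries, for all integers $r,d\geq0$ with $(r+1)(g-d+r)\leq g$, a divisor of degree $d$ and rank at least $r$ whose coefficients lie in $2^{-12}\bbZ$}. Baker's conjecture, which asks for integer coefficients, is not settled here.
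\end{abstract}

\maketitle

\section{Introduction}

This article concerns the existence of special divisors in the theory of Baker and Norine \cite{BN}. A metric graph of genus $g$ has a divisor of degree $d$ and rank at least $r$ whenever
\[
\rho(g,r,d):=g-(r+1)(g-d+r)\geq0 .
\]
Baker deduced this from the theorem for algebraic curves \cite{Baker}. In rank one, Draisma and Vargas gave a combinatorial proof by constructing tropical morphisms to trees \cite{DV}. These morphisms are counted by Catalan numbers \cite{Vargas}, and Robayo Bargans recovered and extended the count through tropical cycles of discrete admissible covers \cite{Robayo}.

The divisors produced by these methods usually have points in the interior of edges. Baker conjectured that on a finite graph one can always find a divisor supported on the vertices \cite[Conjecture 3.9(1)]{Baker}. This does not follow formally from the metric statement, since subdividing the edges can lower the gonality \cite{DSW}. The conjecture is known in genus at most five \cite{AR} and for some special families, which are listed in \cite{Man26}.

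Manjunath proposed to keep the support on the vertices and to allow real coefficients \cite{Man22}. The rank extends to such divisors by a formula of Baker and Norine, and the existence problem becomes a problem in the geometry of numbers, his \emph{covering radius conjecture}. The methods of \cite{Man22} apply to dense graphs. Those of \cite{Man26} give the predicted order of magnitude at and near the degree $g-1$ for several families of regular expanders. These two papers are the closest earlier work.

We prove the covering radius conjecture for every graph of sufficiently large genus, with no hypothesis on density, regularity or edge multiplicities. More precisely, there is an absolute constant $g_0$ with the following property. Suppose that $G$ has genus $g\geq g_0$, or that it has at least $2g+3$ vertices. Then for all real numbers $a,b\geq1$ with $ab\leq g$, the graph $G$ carries a real divisor of degree $g-1+a-b$ and rank at least $a-1$. Taking $a=r+1$ and $b=g-d+r$ gives exactly the Brill--Noether range. When $r$ and $d$ are integers, the coefficients can be taken in $2^{-12}\bbZ$. Only finitely many graphs are left out, and for them we prove the conjectured bound up to a factor $4$.

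This falls short of Baker's conjecture. Fractional coefficients are used in an essential way, and for graphs with many vertices they make the problem much easier than its integral version. The constant $g_0$ is effective but very large.

The proof compares $a\leq b$ with the number $n$ of vertices. If $n$ is large compared with $b$, the result follows from the concavity of the rank on unit cubes. If $b\geq n-1$, a constant divisor suffices. The work lies in the range between these two, where neither argument reaches the Brill--Noether bound. There we show that either chips can be removed from many vertices without lowering the rank, or there are so many parallel edges that non-special classes are exponentially rare. Some ingredients are not new. The bookkeeping by last moves in Lemma \ref{lem: ordering} goes back to Bj\"orner, Lov\'asz and Shor \cite{BLS}. The use of half the canonical divisor comes from \cite{Man26}. Lemma \ref{lem: counting} is a discrete form of the usual volume bound for a covering radius.

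Section 2 collects the facts we need about divisors and spanning trees. Section 3 gives three constructions of special divisors, based on interpolation, on orderings of the vertices, and on counting. Section 4 combines them into the existence theorem and ends by translating it into the language of \cite{Man22} and \cite{Man26}.

\section{Preliminaries}

\subsection{Graphs and divisors.}
A \emph{graph} is finite and connected. It has no loops but may have parallel edges. Throughout, $G$ is a graph with vertex set $V$, with $n$ vertices and $m$ edges, and of genus $g=m-n+1\geq1$. In particular $n\geq2$.

\begin{nota}
For distinct $u,v\in V$, let $w(u,v)$ be the number of edges joining them. For $X\subset V$, let $e(X)$ be the number of edges with both ends in $X$, and let $\partial X$ be the set of edges with exactly one end in $X$. Thus
\begin{equation}\label{eq: handshake}
\sum_{v\in X}\val(v)=2e(X)+\#\partial X .
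\end{equation}
We write $\one_X$ for the indicator function of $X$, and we set $\one=\one_V$.
\end{nota}

\begin{defi}
A \emph{real divisor} is a function $D\colon V\to\bbR$. It is \emph{integral} if its values are integers, and \emph{effective} if they are non-negative. We set $D(X)=\sum_{v\in X}D(v)$ and
\[
\deg D=D(V),\qquad \deg^+D=\sum_{v}\max(D(v),0),\qquad \deg^-D=\deg^+(-D).
\]
The \emph{canonical divisor} is given by $K(v)=\val(v)-2$.
\end{defi}

A vertex $v$ \emph{borrows} when its coefficient increases by $\val(v)$ and the coefficient of every other vertex $u$ decreases by $w(u,v)$. These moves generate \emph{linear equivalence} of integral divisors.

\begin{defi}
An integral divisor is \emph{non-special} if it has degree $g-1$ and is not equivalent to an effective divisor. The set of non-special divisors is denoted by $\cN$.
\end{defi}

We use the following known facts. Parts (1) and (2) are in \cite[Sections 2 and 3]{BN}. Part (3) is the matrix-tree theorem. Part (4) follows from the theory of reduced divisors in \cite{BN} and the bijection of \cite{BCT} between maximal parking functions and acyclic orientations. Parts (3) and (4) also hold for trees.

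\begin{prop}\label{prop: facts}
\leavevmode
\begin{enumerate}
\item If $\nu\in\cN$, then $K-\nu\in\cN$.
\item The rank of an integral divisor $D$ equals $\min_{\nu\in\cN}\deg^+(D-\nu)-1$.
\item The number of equivalence classes of integral divisors of a given degree equals the number of spanning trees.
\item The number of classes of non-special divisors equals the number of acyclic orientations in which a fixed vertex is the only source.
\end{enumerate}
\end{prop}

\subsection{The rank of a real divisor.}
Following \cite{Man22}, we take Proposition \ref{prop: facts}(2) as the definition of the rank for real coefficients.

\begin{defi}
For a real divisor $D$, set
\[
h^0(D)=\min_{\nu\in\cN}\deg^+(D-\nu),\qquad h^1(D)=\min_{\nu\in\cN}\deg^-(D-\nu).
\]
The \emph{rank} of $D$ is $h^0(D)-1$. We say that $D$ \emph{has type} $(a,b)$ if $h^0(D)\geq a$ and $h^1(D)\geq b$.
\end{defi}

For every $\nu\in\cN$, the difference $\deg^+(D-\nu)-\deg^-(D-\nu)$ equals $\deg D-g+1$. Only finitely many $\nu$ make both terms smaller than a given bound, so the minima exist, and
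\begin{equation}\label{eq: RR}
h^0(D)-h^1(D)=\deg D-g+1 .
\end{equation}
Adding an effective divisor cannot decrease $h^0$, and subtracting one cannot decrease $h^1$. By \eqref{eq: RR}, subtracting an effective divisor of degree $j$ lowers $h^0$ by at most $j$. By Proposition \ref{prop: facts}(1), $D$ has type $(a,b)$ if and only if $K-D$ has type $(b,a)$.

\begin{lem}\label{lem: degree}
Let $D$ have type $(a,b)$, let $d=g-1+a-b$, and let $q\in V$. Then $D'=D+(d-\deg D)\one_{\{q\}}$ has degree $d$ and type $(a,b)$.
\end{lem}
\begin{proof}
If $d\geq\deg D$, then $h^0(D')\geq a$. If $d\leq\deg D$, then $h^1(D')\geq b$. By \eqref{eq: RR}, each of these inequalities implies the other.
\end{proof}

\subsection{Weighted spanning trees.}
Let $H$ be the simple graph underlying $G$. For an edge $e=uv$ of $H$ we write $w_e=w(u,v)$. Given positive weights $c=(c_e)$ on the edges of $H$, set
\[
c(v)=\sum_{e\ni v}c_e,\qquad \kappa(c)=\sum_T\prod_{e\in T}c_e,
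\]
where $T$ runs over the spanning trees of $H$. Let $\bbP_c$ be the distribution that gives $T$ the probability $\kappa(c)^{-1}\prod_{e\in T}c_e$. The number of spanning trees of $G$ is $\kappa(w)$.

\begin{lem}\label{lem: trees}
\leavevmode
\begin{enumerate}
\item If $e$ is incident to $v$, then $\bbP_c(e\in T)\geq c_e/c(v)$.
\item We have $\log\dfrac{\kappa(w)}{\kappa(c)}\geq\displaystyle\sum_e\bbP_c(e\in T)\log\frac{w_e}{c_e}$.
\end{enumerate}
\end{lem}
\begin{proof}
By Kirchhoff's formula, $\bbP_c(e\in T)$ is $c_e$ times the effective resistance between the ends of $e$. Identifying all vertices other than $v$ cannot increase this resistance and makes it equal to $1/c(v)$; see \cite[Chapters 2 and 4]{LP}. This proves (1). The quotient $\kappa(w)/\kappa(c)$ is the $\bbP_c$-expectation of $\prod_{e\in T}w_e/c_e$, so (2) is Jensen's inequality.
\end{proof}

\section{Constructions of special divisors.}

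\subsection{Interpolation.}
Our first construction uses only the integrality of non-special divisors.

\begin{lem}\label{lem: concave}
Let $D$ be integral, $S\subset V$ and $\theta\in[0,1]$. For $i=0,1$,
\[
h^i(D+\theta\one_S)\geq(1-\theta)h^i(D)+\theta h^i(D+\one_S).
\]
\end{lem}
\begin{proof}
The function $t\mapsto\max(t,0)$ is affine between consecutive integers. Hence, for every $\nu\in\cN$,
\[
\deg^\pm(D+\theta\one_S-\nu)=(1-\theta)\deg^\pm(D-\nu)+\theta\deg^\pm(D+\one_S-\nu).
\]
Taking the minimum over $\nu$ gives the claim.
\end{proof}

\begin{prop}\label{prop: interpolation}
Let $\theta\in[0,1]$. In each of the following cases, $G$ has a divisor of the stated type with coefficients in $\bbZ+\theta$.
\begin{enumerate}
\item For every integer $B$, the type $\bigl(\theta(n-B),\,(1-\theta)B\bigr)$.
\item If $j\geq0$ is an integer and some integral divisor of degree $g-1$ has $h^0\geq2j$, the type $\bigl(\theta j,\,(1-\theta)(n+j)\bigr)$.
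\end{enumerate}
\end{prop}
\begin{proof}
For (1), take any integral $D$ of degree $g-1-B$. By \eqref{eq: RR}, we have $h^1(D)\geq B$ and $h^0(D+\one)\geq n-B$. Apply Lemma \ref{lem: concave} with $S=V$.

For (2), let $D'$ be the given divisor and set $D=D'-j\one_{\{q\}}-\one$ for some vertex $q$. Then $h^0(D+\one)\geq j$. Since $\deg D=g-1-n-j$, we also have $h^1(D)\geq n+j$. Apply Lemma \ref{lem: concave} again.
\end{proof}

\subsection{Orderings of the vertices.}
For an ordering $v_1,\dots,v_n$ of $V$, we write $X_j=\{v_1,\dots,v_j\}$. The next lemma applies to every divisor in a non-special class, not just to a reduced representative.

\begin{lem}\label{lem: ordering}
For every $\nu\in\cN$ there is an ordering of $V$ such that $\nu(X_j)\leq e(X_j)-j$ for all $1\leq j\leq n$.
\end{lem}
\begin{proof}
Starting from $\nu$, repeatedly choose a vertex with negative coefficient and let it borrow. The process never stops, because $\nu$ is not equivalent to an effective divisor. At a given moment, let $\nu'$ be the current divisor and let $X$ be the set of vertices that have borrowed so far.

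Just after its most recent move, a vertex $u\in X$ had coefficient at most $\val(u)-1$. Since then its coefficient has only decreased, and it has lost at least $w(u,u')$ for each $u'\in X$ whose most recent move came later. Every edge inside $X$ is counted once in this way. By \eqref{eq: handshake},
\begin{equation}\label{eq: upper}
\nu'(X)\leq\sum_{u\in X}(\val(u)-1)-e(X)=e(X)+\#\partial X-\#X .
\end{equation}
On the other hand, each edge of $\partial X$ contributes to $\nu'(X)-\nu(X)$ the number of times its end in $X$ has borrowed. Therefore
\begin{equation}\label{eq: lower}
\nu'(X)\geq\nu(X)+\#\partial X .
\end{equation}
Together these give $\nu(X)\leq e(X)-\#X$.

It remains to show that every vertex eventually borrows, for then we can order $V$ by the time of the first move. From some moment on, the set $X$ is constant. Let $Y\subset X$ be the non-empty set of vertices that borrow infinitely often, and suppose that an edge joins $Y$ to a vertex $v\notin Y$. If $v\notin X$, then $\nu'(X)$ tends to $+\infty$, contradicting \eqref{eq: upper}. If $v\in X$, then $\nu'(v)$ tends to $-\infty$ while every $u\in X$ satisfies $\nu'(u)\leq\val(u)-1$, contradicting \eqref{eq: lower}. Since $G$ is connected, $Y=V$.
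\end{proof}

Since $\deg^+(D-\nu)\geq D(X)-\nu(X)$ for every $X\subset V$, the lemma shows that every real divisor satisfies
\begin{equation}\label{eq: ordering bound}
h^0(D)\ \geq\ \min_{\textnormal{orderings}}\ \max_{1\leq j\leq n}\ \bigl(D(X_j)+j-e(X_j)\bigr).
\end{equation}
We apply this bound to two divisors.

\begin{defi}
Let $a\geq1$. A vertex $v$ is \emph{$a$-light} if $w(u,v)\leq\max(1,a/2)$ for all $u\neq v$. Otherwise it is \emph{$a$-heavy}.
\end{defi}

\begin{prop}\label{prop: light}
Let $a,b\geq1$ satisfy $ab=g$, and let $U$ be the set of $a$-light vertices. If $b\geq n-1-\#U/4$, then $D=(a-1)\bigl(\one-\tfrac14\one_U\bigr)$ has type $(a,b)$.
\end{prop}
\begin{proof}
Consider any ordering. If $v_1\notin U$, the term $j=1$ in \eqref{eq: ordering bound} equals $a$. If $v_1\in U$, the term $j=2$ is at least
\[
\tfrac32(a-1)+2-\max(1,a/2)=\min\Bigl(\frac{3a-1}{2},\,a+\frac12\Bigr)\geq a .
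\]
Hence $h^0(D)\geq a$. By \eqref{eq: RR},
\[
h^1(D)\geq g-(a-1)\bigl(n-1-\#U/4\bigr)\geq ab-(a-1)b=b.\qedhere
\]
\end{proof}

\begin{prop}\label{prop: half canonical}
If every ordering of $V$ has an index $j$ with $\#\partial X_j\geq2k$, then $K/2$ has type $(k,k)$.
\end{prop}
\begin{proof}
By \eqref{eq: handshake}, we have $\tfrac12K(X_j)+j-e(X_j)=\tfrac12\#\partial X_j$. So \eqref{eq: ordering bound} gives $h^0(K/2)\geq k$. Since $\deg(K/2)=g-1$, we have $h^1(K/2)=h^0(K/2)$.
\end{proof}

\begin{example}
If $G$ is simple, these arguments give a half-integral divisor of rank at least one and degree at most $g/2+1$, in every genus. Suppose first that $n\geq g+2$, and choose $S\subset V$ with $\#S=g+2$. Then $h^0(0)\geq1$ and $h^0(\one_S)\geq3$, so $h^0(\frac12\one_S)\geq2$ by Lemma \ref{lem: concave}. If instead $n<g+2$, the term $j=2$ in \eqref{eq: ordering bound} gives $h^0(\frac12\one)\geq2$.
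\end{example}

\subsection{Counting divisor classes.}
Parallel edges obstruct Proposition \ref{prop: light}. However, they increase the number of divisor classes without increasing the number of non-special ones. The following lemma exploits this.

\begin{lem}\label{lem: counting}
Let $k\geq1$ be an integer, and let $c$ be weights on $H$ with $1\leq c_e\leq w_e$ for all $e$. Suppose that
\begin{equation}\label{eq: counting}
\sum_e\bbP_c(e\in T)\log\frac{w_e}{c_e}\ >\ 2\log\binom{n+k-1}{k}.
\end{equation}
Then $G$ has an integral divisor of degree $g-1$ with $h^0=h^1>k$.
\end{lem}
\begin{proof}
In an acyclic orientation, parallel edges point the same way. By Proposition \ref{prop: facts}(4), the graphs $G$ and $H$ therefore have the same number of non-special classes. By Proposition \ref{prop: facts}(3) applied to $H$, this number is at most the number of spanning trees of $H$, which is at most $\kappa(c)$.

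Suppose that $D$ is integral of degree $g-1$ and $h^0(D)\leq k$. Then $D=\nu+E_1-E_2$, where $\nu\in\cN$ and $E_1,E_2$ are effective integral divisors of the same degree, at most $k$. After adding a common effective divisor to both, we may assume that this degree is exactly $k$. Hence such divisors $D$ lie in at most $\kappa(c)\binom{n+k-1}{k}^2$ classes.

By \eqref{eq: counting} and Lemma \ref{lem: trees}(2), this is smaller than $\kappa(w)$, the total number of classes of degree $g-1$. So some integral divisor of degree $g-1$ has $h^0>k$, and its $h^1$ equals its $h^0$ by \eqref{eq: RR}.
\end{proof}

\section{Existence of special divisors.}

\subsection{The existence theorem.}
From now on $Q=2^{12}=4096$.

\begin{thm}\label{thm: main}
There is an absolute constant $g_0$ with the following property. Let $G$ be a graph of genus $g\geq1$ with $n$ vertices, and suppose that $g\geq g_0$ or $n\geq2g+3$. Then for all real $a,b\geq1$ with $ab\leq g$, there is a real divisor on $G$ of degree $g-1+a-b$ and type $(a,b)$. If $a$ and $b$ are integers, its coefficients can be taken in $\frac1Q\bbZ$.
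\end{thm}

We give the proof at the end of the next subsection. A graph excluded by the hypothesis has $g<g_0$ and $n\leq2g+2$, so it has a bounded number of edges. Hence only finitely many graphs are excluded.

\begin{cor}
Let $G$ satisfy the hypothesis of Theorem \ref{thm: main}, and let $r,d\geq0$ be integers with $\rho(g,r,d)\geq0$. Then $G$ has a divisor of degree $d$ and rank at least $r$ with coefficients in $\frac1Q\bbZ$.
\end{cor}
\begin{proof}
If $g-d+r\geq1$, apply the theorem with $a=r+1$ and $b=g-d+r$. Otherwise every integral divisor of degree $d$ has rank at least $d-g\geq r$, by \eqref{eq: RR}.
\end{proof}

\subsection{The intermediate range.}
Propositions \ref{prop: interpolation} and \ref{prop: light} leave the range where $b$ is smaller than $n-1$ but comparable with it. We treat this range in two lemmas, according to the size of $a$.

\begin{lem}\label{lem: small rank}
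Let $a,b\geq1$ satisfy $ab=g$, $b<n-1$ and $a\leq n/Q^2$. Then $G$ has a divisor of type $(a,b)$. If $a$ is an integer, its coefficients can be taken in $\frac1Q\bbZ$.
\end{lem}
\begin{proof}
The hypotheses force $n\geq Q^2$. Set $\theta=1/Q$ and let $U$ be the set of $a$-light vertices. We distinguish three cases.

\emph{Case 1: $b\leq(1-2\theta)n-1$.} Let $B=\lfloor(1-\theta)n\rfloor$. Then
\[
\theta(n-B)\geq\theta^2n\geq a,\qquad (1-\theta)B\geq(1-\theta)^2n-1\geq b,
\]
and Proposition \ref{prop: interpolation}(1) applies.

\emph{Case 2: $b>(1-2\theta)n-1$ and $\#U\geq8\theta n$.} Then $b\geq n-1-\#U/4$, and Proposition \ref{prop: light} applies. Its divisor has coefficients in $\frac14\bbZ$ when $a$ is an integer.

\emph{Case 3: $\#U<8\theta n$.} Now at least $0.99n$ vertices are $a$-heavy. For each of them, choose an incident edge $e_v$ of $H$ with $w_{e_v}>\max(1,a/2)$. Then
\[
w_{e_v}\geq\max(2,a/2)\geq(a+1)/3 .
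\]
Put $c_e=w_e/2$ if $w_e\geq2$, and $c_e=1$ otherwise. Since $c(v)\leq\val(v)$, Lemma \ref{lem: trees}(1) gives
\[
\bbP_c(e_v\in T)\geq\frac{a+1}{6\val(v)} .
\]
An edge equals $e_v$ for at most two vertices $v$. Moreover, $m=ab+n-1<(a+1)n$. By the Cauchy--Schwarz inequality, the left side of \eqref{eq: counting} is therefore at least
\[
\frac{(a+1)\log2}{12}\sum_{v\notin U}\frac1{\val(v)}
\ \geq\ \frac{(a+1)\log2}{12}\cdot\frac{(0.99n)^2}{2m}
\ \geq\ \frac{(0.99)^2\log2}{24}\,n\ >\ 0.028\,n .
\]

Let $j=\lceil2\theta n\rceil$ and $k=2j$. As $n\geq2^{24}$, we have $n/1024\leq k\leq n/1000$. Using $\binom Nk\leq(\mathrm{e}N/k)^k$, the right side of \eqref{eq: counting} is at most
\[
2k\Bigl(1+\log\frac{n+k}{k}\Bigr)\leq\frac{2n}{1000}(1+\log1025)<0.016\,n .
\]
So Lemma \ref{lem: counting} provides an integral divisor of degree $g-1$ with $h^0\geq2j$. Finally,
\[
\theta j\geq2\theta^2n\geq a,\qquad (1-\theta)(n+j)\geq(1-\theta)(1+2\theta)n\geq n>b,
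\]
and Proposition \ref{prop: interpolation}(2) applies.
\end{proof}

\begin{lem}\label{lem: dense}
For every $\eta>0$ there is $n_0(\eta)$ such that every graph with $n\geq n_0(\eta)$ vertices and $m\geq\eta n^2$ edges has a divisor of type $(n,n)$ with coefficients in $\frac12\bbZ$.
\end{lem}
\begin{proof}
By Proposition \ref{prop: half canonical}, we may assume that some ordering satisfies $\#\partial X_j<2n$ for all $j$. An edge at $v_j$ lies in $\partial X_{j-1}$ or in $\partial X_j$, so every valency is at most $4n$.

We first show that $H$ is sparse. Define the \emph{span} of an edge $v_iv_j$ to be $|i-j|$. The spans of the edges of $G$ add up to $\sum_j\#\partial X_j<2n^2$. Thus fewer than $2n^{3/2}$ edges of $H$ have span greater than $\sqrt n$. Since $H$ is simple, at most $n^{3/2}$ of its edges have span at most $\sqrt n$. Hence $H$ has at most $3n^{3/2}$ edges.

Call a vertex \emph{good} if it has at most $n^{3/4}$ distinct neighbours. At most $6n^{3/4}$ vertices are not good. Put $t=n^{1/4}$, and let $F$ be the set of edges $e$ of $H$ that have two good ends and satisfy $w_e\geq t$. The edges of $H$ with $w_e<t$ account for at most $3n^{7/4}$ edges of $G$. The vertices that are not good are incident to at most $24n^{7/4}$ edges of $G$. So, for large $n$,
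\[
\sum_{e\in F}w_e\geq\eta n^2-27n^{7/4}\geq\eta n^2/2 .
\]

Now set $c_e=\max(1,w_e/t)$. A good vertex $v$ satisfies $c(v)\leq\val(v)/t+n^{3/4}\leq5n^{3/4}$. For $e\in F$ we have $w_e/c_e=t$, and Lemma \ref{lem: trees}(1) gives
\[
\bbP_c(e\in T)\geq\frac{w_e/t}{5n^{3/4}}=\frac{w_e}{5n}.
\]
All terms on the left side of \eqref{eq: counting} are non-negative, so that side is at least
\[
\frac{\log t}{5n}\sum_{e\in F}w_e\ \geq\ \frac{\eta}{40}\,n\log n .
\]
For $k=n$, the right side of \eqref{eq: counting} is at most $n\log16$. Hence, for $n$ large in terms of $\eta$, Lemma \ref{lem: counting} gives an integral divisor of type $(n,n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $\eta=1/(5Q^2)$ and $g_0=n_0(\eta)^2$. By Lemma \ref{lem: degree}, it suffices to find a divisor of type $(a,b)$ of any degree, with coefficients in $\frac1Q\bbZ$ if $a$ and $b$ are integers. Using $D\mapsto K-D$, we may assume that $a\leq b$. We may then increase $b$ to $g/a$, provided that we control the denominators whenever $a$ is an integer. So assume $a\leq b$ and $ab=g$.

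If $n\geq2a+2b+1$, apply Proposition \ref{prop: interpolation}(1) with $\theta=\frac12$ and $B=\lceil2b\rceil$. Since $a+b\leq g+1$, this covers all graphs with $n\geq2g+3$. If $b\geq n-1$, apply Proposition \ref{prop: light}.

We are left with the case
\[
g\geq g_0,\qquad b<n-1,\qquad n<2a+2b+1\leq5b .
\]
If $a\leq n/Q^2$, Lemma \ref{lem: small rank} applies. Otherwise $m\geq g=ab>\eta n^2$ and $n>b\geq\sqrt g\geq n_0(\eta)$. Lemma \ref{lem: dense} then gives a half-integral divisor of type $(n,n)$. It has type $(a,b)$ because $a\leq b<n$.
\end{proof}

For the finitely many remaining graphs we have the following estimate.

\begin{prop}\label{prop: factor four}
Let $G$ be any graph of genus $g\geq1$, and let $a,b\geq1$ satisfy $ab=g$. Then $G$ has a real divisor of type $(a/4,b/4)$.
\end{prop}
\begin{proof}
Assume $a\leq b$. If $b\geq n-1$, use Proposition \ref{prop: light}. Otherwise, Proposition \ref{prop: interpolation}(1) with $\theta=\frac12$ and $B=\lfloor n/2\rfloor$ gives a divisor of type $\bigl(\frac{n-1}4,\frac{n-1}4\bigr)$.
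\end{proof}

\subsection{Dictionary.}
We finish by restating these results in the terms of \cite{Man22} and \cite[Section 2.2]{Man26}. Let $H_0\subset\bbR^V$ be the hyperplane of divisors of degree zero, and let $\pi_0(D)=D-\frac{\deg D}{n}\one$ be the projection onto it. Let $\triangle\subset H_0$ be the convex hull of the points $n\one_{\{v\}}-\one$ for $v\in V$. For $\alpha,\bar\alpha>0$, form the Minkowski sum
\[
P_{\alpha,\bar\alpha}=\alpha\triangle+\bar\alpha(-\triangle).
\]
The set of holes of the Laplacian lattice with respect to $\triangle$ is $\operatorname{Crit}=-\pi_0(\cN)$, by \cite[Theorem 6.9]{AM}. Its covering radius with respect to $P_{\alpha,\bar\alpha}$ is
\[
\Cov_{\alpha,\bar\alpha}(G)=\max_{p\in H_0}\ \min_{x\in\operatorname{Crit}}\ \inf\{\mu\geq0: x\in p+\mu P_{\alpha,\bar\alpha}\}.
\]
The covering radius conjecture states that
\begin{equation}\label{eq: CRC}
\Cov_{\alpha,\bar\alpha}(G)\geq\frac{\sqrt g}{n\sqrt{\alpha\bar\alpha}}
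\qquad\text{whenever}\qquad \frac1g\leq\frac{\alpha}{\bar\alpha}\leq g .
\end{equation}

\begin{lem}\label{lem: dictionary}
Let $\lambda>0$. If $G$ has a divisor of type $(\lambda n\alpha,\lambda n\bar\alpha)$, then $\Cov_{\alpha,\bar\alpha}(G)\geq\lambda$.
\end{lem}
\begin{proof}
Let $D$ be such a divisor and let $p=-\pi_0(D)$. Suppose that $-\pi_0(\nu)\in p+\mu P_{\alpha,\bar\alpha}$ for some $\nu\in\cN$ and $\mu<\lambda$. Then $\pi_0(D-\nu)\in\mu P_{\alpha,\bar\alpha}$. This means that
\[
D-\nu=E_1-E_2+s\one,
\]
where $s\in\bbR$ and $E_1,E_2$ are effective real divisors of degrees $\mu n\alpha$ and $\mu n\bar\alpha$. If $s\leq0$, then $h^0(D)\leq\deg E_1<\lambda n\alpha$. If $s\geq0$, then $h^1(D)\leq\deg E_2<\lambda n\bar\alpha$. Both conclusions contradict the type of $D$.
\end{proof}

\begin{thm}
The covering radius conjecture \eqref{eq: CRC} holds for every graph with $g\geq g_0$ or $n\geq2g+3$, and hence for all but finitely many graphs. For every graph of genus $g\geq1$, it holds with the right side divided by $4$.
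\end{thm}
\begin{proof}
Let $\lambda$ be the right side of \eqref{eq: CRC}, and set
\[
a=\lambda n\alpha=\sqrt{g\alpha/\bar\alpha},\qquad b=\lambda n\bar\alpha=\sqrt{g\bar\alpha/\alpha}.
\]
Then $ab=g$, and the condition on $\alpha/\bar\alpha$ says that $a,b\geq1$. The first statement follows from Theorem \ref{thm: main} and Lemma \ref{lem: dictionary}. The second follows from Proposition \ref{prop: factor four} and the same lemma, applied with $\lambda/4$.
\end{proof}

\begin{remark}
Lemma \ref{lem: concave} bounds the rank at an interior point of a unit cube from below by the ranks at its corners. It gives no bound in the other direction, so it does not provide a way of rounding our divisors to integral ones. Such a rounding is the step that remains between Theorem \ref{thm: main} and Baker's conjecture in large genus.
\end{remark}

\end{document}
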